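\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\square$\medskip}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\rad}{rad}
\def\C{\mathcal C}
\def\CC{\mathcal{CC}}
\def\D{\mathcal D}
\def\X{\mathbb X}
\def\Z{\mathbb Z}
\def\Lt{\otimes^{\mathbf L}}

\begin{document}

\title{The first Hochschild cohomology group of a Jacobian algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
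We extend the exact sequence of Assem and Redondo for $\HH^1$ from schurian cluster-tilted algebras to Jacobian algebras of arbitrary quivers with potential. Its outer terms become cyclic homology groups. We apply this to algebras of global dimension two, and compute $\HH^1$ for all cluster-tilted algebras of canonical type, where cubic differentials contribute a new term.
\end{abstract}

\section{Introduction}

By \cite{ABS}, the cluster-tilted algebras of \cite{BMR} are the trivial extensions $B=C\ltimes E$, where $C$ is tilted and $E=\Ext^2_C(DC,C)$ is its \emph{relation bimodule}. When $B$ is schurian, Assem and Redondo \cite{AR} found a short exact sequence
\begin{equation}\label{AR}
0\to \HH^1(C)\to \HH^1(B)\to k^{n}\to 0,
\end{equation}
in which $n=n_{B,C}$ counts certain classes of arrows. The formula was later obtained for $B$ tame or $C$ constricted \cite{ARS}, and for $B$ cyclically oriented \cite{ABTV}. In these cases $n$ is the number of indecomposable summands of the bimodule $E$. For $C$ tilted \cite{ABIS,ARS}, and then for $C$ triangular of global dimension at most two \cite{AGST}, it was shown that $\HH^1(B)$ is the direct sum of $\HH^1(C)$, $\End_{C^e}E$ and $H^1(C,E)$, the last two terms being left undetermined.

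Cluster-tilted algebras are those Jacobian algebras of quivers with potential \cite{DWZ} which arise by mutation from acyclic quivers. For other Jacobian algebras, Hochschild cohomology has been computed in special families, such as those given by unpunctured surfaces \cite{La,Va} and certain higher preprojective algebras \cite{AS}. Our aim is to find the form that (\ref{AR}) takes in general. There is then no subalgebra playing the role of $C$. We replace $\HH^1(C)$ by the first cyclic homology group of the Ginzburg dg algebra, and $k^n$ by the kernel of Connes' periodicity map $S$. Throughout, $k$ is an algebraically closed field of any characteristic, and $Z(-)$ denotes the centre.

\begin{theorem}\label{A}
Let $\Gamma$ be either
\begin{itemize}
\item[\rm(i)] a homologically smooth, bimodule $3$-Calabi--Yau dg algebra with $\Gamma^i=0$ for $i>0$, or
\item[\rm(ii)] the complete Ginzburg dg algebra of a Jacobi-finite quiver with potential.
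\end{itemize}
Let $B=H^0(\Gamma)$. Then there is an exact sequence
$$Z(B)\to \HC_3(B)\to \HC_1(\Gamma)\to \HH^1(B)\to \HC_2(B)\stackrel{S}{\to}\HC_0(B).$$
\end{theorem}

This applies to all Jacobian algebras $kQ/(\partial W)$, of finite or infinite dimension, and to all finite dimensional completed ones. The term $\HC_1(\Gamma)$ is invariant under mutation. For a cluster-tilted algebra the sequence reduces to (\ref{AR}), but we show by an example that the term $\HC_3(B)$ cannot be dropped in general. One homogeneous component of the sequence gives our second theorem, whose main new feature with respect to \cite{AGST} is the determination of $\End_{C^e}E$.

\begin{theorem}\label{B}
Let $C$ be any finite dimensional algebra of global dimension at most two, and $E=\Ext^2_C(DC,C)$. Then $\End_{C^e}E=Z(\End_C E)$, and there is a short exact sequence
$$0\to\HH^1(C)\to\HH^1(C\ltimes E)\to Z(\End_CE)\oplus H^1(C,E)\to0.$$
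\end{theorem}

From now on, $n$ denotes the number of indecomposable summands of the bimodule $E$. These summands were conjectured in \cite{ABIS} to be pairwise orthogonal bricks when $C$ is tilted. We find that orthogonality needs only the bound on the global dimension. The summands are bricks whenever $C$ is piecewise hereditary, but not in general.

Finally, we evaluate the sequence for the cluster-tilted algebras of all hereditary categories with a tilting object. By \cite{Ha3}, such a category, if connected, is derived equivalent to a hereditary algebra or to a weighted projective line with at least three weights. In the first case (\ref{AR}) holds. In the second, it must be corrected by a space of cubic differentials, whose dimension we compute.

\begin{theorem}\label{Cc}
Let $\X$ be a weighted projective line with weights $p_1,\dots,p_t\geq2$, where $t\geq3$. Let $T=T_+\oplus T_0$ be a tilting sheaf, with $T_+$ a vector bundle and $T_0$ of finite length, and let $B$ be its cluster-tilted algebra. Let $\ell_i\geq 0$ be the largest length of an indecomposable summand of $T_0$ at the $i$-th weighted point, and $u=|\{i:\ell_i\leq p_i-3\}|$. Then $\HH^1(B)\cong k^{n+\epsilon}$, where
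$$\epsilon=\begin{cases}0&\text{if $t=3$ and $\Hom(T_+,\tau^{-1}T_+)\neq0$,}\\
\max(0,\,t+u-5)&\text{otherwise.}\end{cases}$$
The sequence {\rm(\ref{AR})} exists for all tilting sheaves on $\X$ if and only if the weight type is, up to order, one of
$$(2,q,r),\quad(3,3,3),\quad(2,2,2,r),\quad(2,2,2,2,2).$$
\end{theorem}

Section 2 contains a duality lemma and the study of the relation bimodule. Section 3 compares the cyclic homology of a dg algebra with that of its zeroth cohomology. Theorems \ref{A} and \ref{B} are proved in Section 4, and Theorem \ref{Cc} in Section 5.

\section{Preliminaries}

\subsection{Notations}
Modules are right modules, and $D=\Hom_k(-,k)$. For a dg algebra $\Lambda$, we write $\Lambda^e$ for its enveloping algebra and $\D(\Lambda)$ for its derived category. For a complex we set $H_i=H^{-i}$. Hochschild homology and cohomology with coefficients in a dg bimodule $M$ are denoted by $H_i(\Lambda,M)$ and $H^i(\Lambda,M)$. An additional grading preserved by the differential is called a \emph{weight} grading and is indicated by a subscript. We often use that, in the derived category of an algebra, $\Hom(\D^{\leq a},\D^{\geq a+1})=0$, and that $\Hom(X,Y)=\Hom(H^aX,H^aY)$ for $X\in\D^{\leq a}$ and $Y\in\D^{\geq a}$.

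\subsection{Jacobian algebras}
Condition (i) of Theorem \ref{A} means that $\Gamma$ is concentrated in non-positive degrees, is perfect over $\Gamma^e$, and satisfies $\RHom_{\Gamma^e}(\Gamma,\Gamma^e)\cong\Gamma[-3]$.

Let $(Q,W)$ be a finite quiver with potential and $K=kQ_0$. Let $V$ be the graded $K$-bimodule spanned by the arrows $a$ in degree $0$, reversed arrows $a^*$ in degree $-1$, and a loop $t_x$ in degree $-2$ at each point $x$. The \emph{Ginzburg dg algebra} \cite{Gi} is the tensor algebra $T_K(V)$ with
$$da^*=\partial_aW,\qquad dt_x=e_x\sum_a(aa^*-a^*a)e_x.$$
It satisfies (i), see \cite{K2}, and its $H^0$ is $kQ/(\partial W)$. Completing with respect to path length, which allows $W$ to be an infinite sum, gives the \emph{complete Ginzburg dg algebra}. Its $H^0$ is the Jacobian algebra of \cite{DWZ}, see \cite{KY}, and $(Q,W)$ is \emph{Jacobi-finite} if this algebra is finite dimensional. All tensor products and homology groups below are the ordinary, uncompleted ones.

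\begin{lemma}\label{dual}
Let $\Gamma$ and $B$ be as in Theorem \ref{A}. Then $H_3(\Gamma,B)\cong Z(B)$ and $H_2(\Gamma,B)\cong\HH^1(B)$.
\end{lemma}

\begin{proof}
Let $P=B\Lt_\Gamma B=\Gamma\Lt_{\Gamma^e}B^e$, so that $H_i(\Gamma,B)=H_i(P\Lt_{B^e}B)$. We claim that $P$ is perfect over $B^e$ and that $\RHom_{B^e}(P,B^e)\cong P[-3]$. In case (i), this follows by extension of scalars.

In case (ii), consider the sequence of graded $B$-$\Gamma$-bimodules
$$0\to B\otimes_KV\otimes_K\Gamma\to B\otimes_K\Gamma\to B\to0,$$
whose first map is $b\otimes v\otimes g\mapsto bv\otimes g-b\otimes vg$. It makes sense with any $B$-module in place of $B$. For a simple module it is exact, because the augmentation ideal of $\Gamma$ is $V\otimes_K\Gamma$. By induction on the length, it is exact for $B$.

The left term is therefore a dg submodule of the middle one. If $dv=\sum pv'q$ is expanded in all possible ways, with $v'$ a generator, then its differential sends $1\otimes v\otimes1$ to $\sum p\otimes v'\otimes q$. Only finitely many paths $p$ contribute, since long paths vanish in $B$. Filtering by the degree of $v$ shows that the left term is cofibrant over $\Gamma$, as is the middle one. Tensoring with $B$, we find that $P$ is the complex
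$$B\otimes_KB\to B\otimes_KV^{-1}\otimes_KB\to B\otimes_KV^0\otimes_KB\to B\otimes_KB.$$
This complex is self-dual, as in \cite{Gi}. Indeed, the outer maps are given by $\sum_a(a\otimes a^*\otimes1-1\otimes a^*\otimes a)$ and by $a\mapsto a\otimes1-1\otimes a$, and are transposes of each other up to sign. The middle map sends $a^*$ to the sum of the $p\otimes b\otimes q$ over all ways of reading a term of $W$ cyclically as $apbq$, and this rule is symmetric in $a$ and $b$. The claim follows.

We deduce that $H_{3-i}(\Gamma,B)\cong\Hom_{\D(B^e)}(P,B[i])$. The kernel $J$ of $\Gamma\to B$ has cohomology only in degrees $\leq-1$. The triangle $J\Lt_\Gamma B\to B\to P$ thus gives $H^0P=B$ and $H^{-1}P=0$. So the fibre of the multiplication $P\to B$ lies in $\D^{\leq-2}$, and $\Hom(P,B[i])\cong\HH^i(B)$ for $i=0,1$.
\end{proof}

\subsection{The relation bimodule}\label{rel}
Let $C$ be finite dimensional of global dimension at most two. Its minimal projective bimodule resolution $P_C$ has length at most two \cite{Ha1}. Put
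$$\Theta=\Hom_{C^e}(P_C,C^e)[2]\cong\RHom_C(DC,C)[2].$$
This complex lies in degrees $-2,-1,0$ and has $H^0\Theta=E$. It is inverse to $DC[-2]$ for the derived tensor product over $C$. The definition gives, for every complex of bimodules $M$,
\begin{equation}\label{theta}
H_i(C,M)\cong\Hom_{\D(C^e)}(\Theta,M[2-i]).
\end{equation}
In particular, $H_1(C,\Theta)\cong\HH^1(C)$ and $H_2(C,E)\cong\End_{C^e}E$.

The \emph{$3$-Calabi--Yau completion} $\Gamma=\Pi_3(C)=T_C(\Theta)$ satisfies (i), by \cite[Section 4]{K2}, and $H^0\Gamma=T_C(E)$. We give $C$ weight $0$ and $\Theta$ weight $1$. As a bimodule, $\Gamma$ is the cone of a map $\Gamma\otimes_C\Theta\otimes_C\Gamma\to\Gamma\otimes_CP_C\otimes_C\Gamma$. The Calabi--Yau isomorphism of \cite{K2} identifies each of these two terms with the shifted dual of the other, so it changes weights by one. Lemma \ref{dual} therefore restricts to
\begin{equation}\label{shift}
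H_2(\Gamma,T_C(E))_1\cong\HH^1(T_C(E))_0.
\end{equation}

For vanishing statements like (a) below, see also \cite[Section 4]{SS}.

\begin{lemma}\label{centre}
{\rm(a)} $\Hom_C(E,C)=0$ and $\Ext^1_C(E,E)=0$.

{\rm(b)} $\End_{C^e}E=Z(\End_CE)$.
\end{lemma}

\begin{proof}
We work in $\D(C)$. Let $N\to\Theta\to E\to N[1]$ be the truncation triangle, so that $N\in\D^{\leq-1}$. The autoequivalence $G=-\Lt_CDC[-2]$ turns it into a triangle
$$GN\to C\to GE\to GN[1].$$
Here $GN\in\D^{\leq1}$, so $GE\in\D^{\leq0}$. The bound on the global dimension gives $GE\in\D^{\geq0}$. Hence $GE$ is a module.

(a) We have $D\Hom_C(E,C)\cong E\otimes_CDC=H^2(GE)=0$. Since $\Hom(N,E)=0$, the space $\Ext^1_C(E,E)$ embeds in $\Hom(\Theta,E[1])=H^1(GE)=0$.

(b) Let $A=\End_CE$, and let $\lambda:C\to A$ be the left action. Then $\End_{C^e}E$ is the centraliser of $\lambda(C)$, so it contains $Z(A)$. As right $C$-modules, $A\cong\Hom(\Theta,E)\cong GE$, and $\lambda$ corresponds to the map $C\to GE$ above. Hence $A/\lambda(C)\cong H^1(GN)$, and
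$$\Hom_C(A/\lambda(C),A)\cong\Hom(GN[1],GE)\cong\Hom(N[1],E)=0.$$
Let $\varphi\in A$ centralise $\lambda(C)$. The map $\psi\mapsto\varphi\psi-\psi\varphi$ is a right $C$-linear endomorphism of $A$ vanishing on $\lambda(C)$. It is therefore zero, and $\varphi$ is central.
\end{proof}

\subsection{Example}\label{anyR}
Every finite dimensional commutative algebra $R$ occurs as $\End_{C^e}E$, with $C$ triangular. We use the familiar fact that $R$ is the centroid of its multiplication tensor.

Let $C$ have three points, an arrow space $DR$ from $1$ to $2$, an arrow space $DR$ from $2$ to $3$, and as relations the image of the comultiplication $DR\to DR\otimes DR$. Its global dimension is two. The presentation of $E$ given by $\Theta$ has generators $e_3Ee_1=R$. Its relations form two copies of the space of multiplication operators, one in $DR\otimes R=\End_kR$ and one in $R\otimes DR=\End_kR$. Thus a bimodule endomorphism of $E$ is a linear map $\varphi:R\to R$ such that $\varphi\circ m$ is a multiplication whenever $m$ is. This means that $\varphi$ is itself a multiplication, so $\End_{C^e}E\cong R$.

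\section{Cyclic homology}

Let $\Lambda$ be a dg algebra in non-positive degrees. We denote by $\C(\Lambda,M)=\bigoplus_{p\geq0}(M\otimes\Lambda^{\otimes p})[p]$ the Hochschild complex. We denote by $\CC(\Lambda)$ the total complex of the cyclic bicomplex, whose homology is $\HC_*(\Lambda)$. We recall two of its features, see \cite[2.1, 2.2 and 5.3]{Lo}.

First, its initial column is the subcomplex $\C(\Lambda,\Lambda)$. The quotient is quasi-isomorphic to $\CC(\Lambda)[2]$, and the projection induces $S$.

Second, let $G_p=\Z/(p+1)$, with generator $\sigma$. For a complex $L$ of $G_p$-modules in non-positive degrees, let $R_p(L)$ be the total complex of
$$L\xleftarrow{1-\sigma}L\xleftarrow{1+\sigma+\dots+\sigma^p}L\xleftarrow{1-\sigma}\cdots.$$
There is a first quadrant spectral sequence
\begin{equation}\label{ss}
H_r(G_p,H_q(L))\Longrightarrow H_{r+q}(R_p(L)).
\end{equation}
The rows of the bicomplex define an increasing, exhaustive filtration of $\CC(\Lambda)$. Its subquotients are the $R_p(\Lambda^{\otimes(p+1)})[p]$ for $p\geq 0$, where $G_p$ acts by signed rotations.

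The next lemma is standard. It and the connectivity argument after it follow ideas of Goodwillie \cite{Go}.

\begin{lemma}\label{one}
If $\Lambda=\bigoplus_{w\geq0}\Lambda_w$ has a weight grading, then $\HC_i(\Lambda)_1\cong H_i(\Lambda_0,\Lambda_1)$, and $S$ vanishes in weight one.
\end{lemma}

\begin{proof}
The weight one part of $\Lambda^{\otimes(p+1)}$ is the $G_p$-complex induced from $\Lambda_1\otimes\Lambda_0^{\otimes p}$. By (\ref{ss}), the inclusion $\C(\Lambda_0,\Lambda_1)\to\CC(\Lambda)_1$ is a quasi-isomorphism on each subquotient, hence a quasi-isomorphism. It factors through the initial column, so $S=0$.
\end{proof}

\begin{proposition}\label{connes}
Let $\Gamma$ be any dg algebra in non-positive degrees, and $B=H^0\Gamma$. There is an exact sequence, compatible with any weight grading,
$$H_3(\Gamma,B)\to\HC_3(B)\to\HC_1(\Gamma)\to H_2(\Gamma,B)\to\HC_2(B)\stackrel{S}{\to}\HC_0(B).$$
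\end{proposition}

\begin{proof}
Let $J$ be the kernel of $\Gamma\to B$. Then $\C(\Gamma,J)$ is a subcomplex of the initial column of $\CC(\Gamma)$. Set $X=\CC(\Gamma)/\C(\Gamma,J)$. The short exact sequence
$$0\to\C(\Gamma,B)\to X\to\CC(\Gamma)/\C(\Gamma,\Gamma)\to0$$
yields an exact sequence
$$H_3(\Gamma,B)\to H_3(X)\to\HC_1(\Gamma)\to H_2(\Gamma,B)\to H_2(X)\to\HC_0(\Gamma).$$
There is a natural surjection $X\to\CC(B)$. By naturality, it carries the last map above to $S$, under the identification $\HC_0(\Gamma)=B/[B,B]=\HC_0(B)$. So it suffices to show that its kernel $Y$ has $H_i(Y)=0$ for $i\leq3$.

Let $L_p$ be the kernel of $\Gamma^{\otimes(p+1)}\to B^{\otimes(p+1)}$. The row filtration of $Y$ has subquotients $Y_p[p]$, where $Y_p$ is the cokernel of the inclusion
$$j_p:J\otimes\Gamma^{\otimes p}\to R_p(L_p).$$
As $G_0$ is trivial and $L_0=J$, the complex $Y_0$ is acyclic.

Let $p\geq1$. By the K\"unneth formula, $H_*(L_p)$ is the part of $H_*(\Gamma)^{\otimes(p+1)}$ of positive homological degree. Inside it, $H_*(J\otimes\Gamma^{\otimes p})$ is spanned by the tensors whose first factor has positive degree. In particular $H_0(L_p)=0$, and the $G_p$-module $H_1(L_p)$ is induced from $H_1(J\otimes\Gamma^{\otimes p})$, so it has no higher group homology. Now (\ref{ss}) gives
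$$H_0(R_p(L_p))=0,\qquad H_q(R_p(L_p))=H_0(G_p,H_q(L_p))\quad(q=1,2).$$
Hence $H_1(j_p)$ is bijective. Also, $H_2(j_p)$ is surjective, because a pure homogeneous tensor of degree two has a factor of positive degree, which a rotation brings to the first place.

Thus $H_i(Y_p)=0$ for $i\leq2$. Since $p\geq1$, we get $H_i(Y_p[p])=0$ for $i\leq3$. The same then holds for $Y$.
\end{proof}

\section{The main result and its consequences}

\noindent{\bf Proof of Theorem \ref{A}.} Substitute the isomorphisms of Lemma \ref{dual} into the sequence of Proposition \ref{connes}. \hfill$\square$

\begin{corollary}
Let $(Q,W)$ be Jacobi-finite and without loops, with complete Ginzburg dg algebra $\Gamma$ and Jacobian algebra $B$. Then $h=\dim\HC_1(\Gamma)$ is finite and depends only on the mutation class of $(Q,W)$, and
$$h-\dim\HC_3(B)\ \leq\ \dim\HH^1(B)-\dim\Ker S\ \leq\ h.$$
\end{corollary}

\begin{proof}
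Finiteness and the inequalities follow from Theorem \ref{A}. A mutation induces an equivalence, given by a dg bimodule, between the derived categories of the complete Ginzburg dg algebras \cite{KY}. Such equivalences preserve cyclic homology \cite{K1}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{B}.} The first statement is Lemma \ref{centre}(b). Apply Proposition \ref{connes} to $\Gamma=\Pi_3(C)$ and take the part of weight one. By Lemma \ref{one} and (\ref{shift}), it reads
$$H_3(C,E)\to H_1(C,\Theta)\to\HH^1(T_C(E))_0\to H_2(C,E)\to0.$$
The first term is zero, so (\ref{theta}) gives
\begin{equation}\label{w1}
0\to\HH^1(C)\to\HH^1(T_C(E))_0\to\End_{C^e}E\to0.
\end{equation}

The derivations of $C\ltimes E$ have components of weights $-1$, $0$ and $1$. One of weight $-1$ is given by a bimodule map $E\to C$, and vanishes by Lemma \ref{centre}(a). One of weight $1$ is a derivation $C\to E$ extended by zero on $E$, so $\HH^1(C\ltimes E)_1=H^1(C,E)$. One of weight $0$ is a derivation $\delta$ of $C$ together with a linear map $\psi:E\to E$ such that
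$$\psi(cec')=\delta(c)ec'+c\psi(e)c'+ce\delta(c').$$
The same pairs describe the weight zero derivations of $T_C(E)$, and in both cases the inner ones come from the elements of $C$. Hence
$$\HH^1(C\ltimes E)\cong\HH^1(T_C(E))_0\oplus H^1(C,E),$$
and (\ref{w1}) completes the proof. \hfill$\square$

\begin{corollary}\label{ph}
Let $C$ be finite dimensional of global dimension at most two.
\begin{itemize}
\item[\rm(a)] There are no non-zero morphisms between distinct indecomposable summands of the bimodule $E$.
\item[\rm(b)] If $C$ is derived equivalent to a hereditary abelian category, then $\End_{C^e}E\cong k^n$.
\item[\rm(c)] The sequence {\rm(\ref{AR})} exists for $B=C\ltimes E$ if $B$ is schurian, or if $C$ is derived equivalent to a hereditary algebra.
\end{itemize}
\end{corollary}

\begin{proof}
(a) The algebra $\End_{C^e}E$ is commutative.

(b) By Lemma \ref{centre}(a), each indecomposable summand of the right module $E_C$ corresponds to a shift of an indecomposable object without self-extensions of the hereditary category. By the Happel--Ringel lemma \cite[4.1]{HR}, its endomorphism algebra is $k$. A central endomorphism of $E_C$ preserves each summand, so acts on it by a scalar. Hence $\End_{C^e}E$ is reduced, and is a product of $n$ copies of $k$.

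(c) Let $B$ be schurian. Then $\End_{C^e}E$ acts by a scalar on each $e_xEe_y$, so it is reduced. Moreover $e_xEe_y=0$ for each arrow $x\to y$ of $C$, so $H^1(C,E)=0$.

Now let $C$ be derived equivalent to a hereditary algebra $A$. The fibre $N$ of $\Theta\to E$ lies in $\D^{\leq-1}$, so $H^2(C,N)=0$, and $H^1(C,E)$ is a quotient of $H^1(C,\Theta)$. By \cite{Ri}, there is an equivalence $\D(C^e)\simeq\D(A^e)$ which preserves derived tensor products and sends $C$ to $A$ and $DC$ to $DA$. It sends $\Theta$ to the analogous complex $\Theta_A$. Since $P_A$ has length at most one, $\Theta_A$ lies in degrees $\leq-1$ and $H^1(A,\Theta_A)=0$. So $H^1(C,E)=0$, and we apply (b).
\end{proof}

Let us check that Theorem \ref{A} itself reduces to (\ref{AR}) when $C$ is tilted. Then $\Gamma=\Pi_3(C)$ has $H^0\Gamma=T_C(E)=C\ltimes E$, see \cite{ABS,Am}, and is derived Morita equivalent to $\Pi_3(A)$ with $A$ hereditary \cite[Section 4]{K2}. The weight $w$ part of $\CC(\Pi_3(A))$ lies in homological degrees $\geq w$, and $\HC_1(A)=0$. So Lemma \ref{one} gives $\HC_1(\Gamma)\cong\HH^1(A)\cong\HH^1(C)$. By dimension, $\HC_1(\Gamma)$ equals its weight one part, which embeds in $\HH^1(B)$ by (\ref{w1}). The cokernel $\Ker S$ is then $k^n$, by Corollary \ref{ph}(c).

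\subsection{Example}
The map $\HC_1(\Gamma)\to\HH^1(B)$ need not be injective, even when $B$ is finite dimensional and $k$ has characteristic zero. Let $C$ be a canonical algebra of weight type $(2,2,2,2)$. Here $2\omega=0$, so formula (\ref{M}) below gives $\Theta\cong E\cong DC$ and $E\Lt_CE\cong C[2]$. Hence $B'=C\ltimes E=T_C(E)$, and this is a finite dimensional Jacobian algebra \cite[Section 6]{K2}.

We compute $\HC_3(B')_2$ by an Euler characteristic argument, in the manner of \cite{Ig}. In characteristic zero we may use the reduced Connes complex relative to $K=k^6$. Its weight two part is $(U\otimes_{K^e}U)_{\Z/2}[-1]$, where
$$U=E[1]\otimes_KT_K((\rad C)[1])$$
and $\Z/2$ exchanges the two factors. Before taking coinvariants, $U\otimes_{K^e}U$ is a finite bar complex computing $H_*(C,E\Lt_CE)[2]=\HH_*(C)[4]$. As $C$ is triangular, this is concentrated in homological degree four.

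The matrix $\Phi$ of Euler characteristics of the $e_xUe_y$ is $-\mathbf C^{\rm T}\mathbf C^{-1}$, where $\mathbf C$ is the Cartan matrix of $C$. Its characteristic polynomial is the Coxeter polynomial $(z-1)^2(z+1)^4$. The identity and the exchange have supertraces $\operatorname{tr}\Phi^2$ and $\operatorname{tr}\Phi$ on $U\otimes_{K^e}U$, whence
$$\dim\HC_3(B')_2=\tfrac12(\operatorname{tr}\Phi^2+\operatorname{tr}\Phi)=\tfrac12(6-2)=2.$$

Now add a new point with one arrow to each old point, and keep the potential. The new Jacobian algebra $B$ is the one-point extension of $B'$ by its regular module, so $Z(B)=k$. Since $B'\times k$ is a retract of $B$, we have $\dim\HC_3(B)\geq2$. By Theorem \ref{A}, the map $\HC_1(\Gamma)\to\HH^1(B)$ has a non-zero kernel.

\section{Cluster-tilted algebras of canonical type}

We refer to \cite{GL1} for weighted projective lines. Let $\X$ have weights $p_i\geq2$ at points $\lambda_1,\dots,\lambda_t$, with $t\geq3$. Its Picard group is generated by elements $x_i$ subject to $p_1x_1=\dots=p_tx_t=c$. Its coordinate ring $R$ has generators $X_i$ of degree $x_i$. If $x=\sum a_ix_i+dc$ with $0\leq a_i<p_i$, then $R_x=H^0(\X,\mathcal O(x))$ consists of the products $g\prod X_i^{a_i}$, with $g$ a binary form of degree $d$. The linear form vanishing at $\lambda_i$ is $X_i^{p_i}$.

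The translation $\tau$ is the twist by $\omega=(t-2)c-\sum x_i$, and Serre duality reads $D\Ext^1(X,Y)\cong\Hom(Y,\tau X)$. An indecomposable sheaf $U$ concentrated at $\lambda_i$ is uniserial, and the map $X_i:U\to U(x_i)\cong\tau^{-1}U$ has the socle as kernel. If $\Ext^1(U,U)=0$, then $U$ has length at most $p_i-1$.

Let $T=T_+\oplus T_0$ be a tilting sheaf as in Theorem \ref{Cc}. Then $T_+\neq0$, and $T_0$ is concentrated at the $\lambda_i$. We put $\ell_i=0$ if $T_0$ vanishes at $\lambda_i$. The algebra $C=\End T$ has global dimension at most two. The class $\Fac T$ of quotients of powers of $T$ consists of the sheaves $X$ with $\Ext^1(T,X)=0$, and these satisfy $X\cong\Hom(T,X)\otimes_CT$, see \cite{HRS}. By \cite{Ha2}, we have $\HH^1(C)=0$. By \cite[Section 2]{BKL}, the cluster-tilting objects of the cluster category of $\X$ are exactly the tilting sheaves, and the cluster-tilted algebra of $T$ is $B=C\ltimes\Ext^1(T,\tau^{-1}T)=C\ltimes E$. Theorem \ref{B} and Corollary \ref{ph}(b) thus give
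\begin{equation}\label{can}
\HH^1(B)\cong k^n\oplus H^1(C,E).
\end{equation}

\begin{lemma}\label{sections}
Every morphism $f:T\to T(x)$ commuting with the action of $C$ is the multiplication by a unique $s\in R_x$.
\end{lemma}

\begin{proof}
Since $X\cong\Hom(T,X)\otimes_CT$, the morphism $f$ extends to a natural transformation $f_X:X\to X(x)$ on $\Fac T$. This class contains the simple sheaf at each unweighted point. Naturality with respect to all maps from $T_+$ to that sheaf shows that $f$ is a scalar on the fibre of $T_+$ at the point. So $f_{T_+}$ is the multiplication by a unique rational section $s$ of $\mathcal O(x)$. As $f_{T_+}$ has no poles, neither does $s$.

Replacing $f$ by $f-s$, we may assume that $f$ vanishes on $T_+$, hence on its quotients. Let $U$ be an indecomposable summand of $T_0$. It embeds in an indecomposable torsion sheaf $U'$ whose top is a quotient of $T_+$. Since $\Ext^1(T_+,\rad U')=0$, the sheaf $U'$ is itself a quotient of $T_+$. So $f_{U'}=0$, and $f_U=0$ by naturality.
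\end{proof}

\begin{proposition}\label{cubic}
The dual of $H^1(C,E)$ is isomorphic to the space of cubic differentials
$$V_T=\{s\in R_{3\omega}\ :\ s\cdot\Hom(T,\tau^{-1}T)=0\}.$$
\end{proposition}

\begin{proof}
The functors $\RHom(T,-)$ and $-\Lt_CT$ are inverse equivalences between the derived category of quasi-coherent sheaves and $\D(C)$. They lift to an adjoint pair between the derived category of such sheaves with a left $C$-action and $\D(C^e)$. The lifts are again inverse equivalences, because the unit and counit can be tested after forgetting the left action.

Put $M(x)=\RHom(T,T(x))\in\D(C^e)$. Its cohomology lies in degrees $0$ and $1$. By Lemma \ref{sections}, multiplication gives
$$\Hom_{\D(C^e)}(M(x),M(y))\cong R_{y-x}.$$
The functor $-\Lt_CT$ sends both $M(x)\Lt_CM(y)$ and $M(x+y)$ to $T(x+y)$. Together with Serre duality, this gives
\begin{equation}\label{M}
M(x)\Lt_CM(y)\cong M(x+y),\qquad DC\cong M(\omega)[1],\qquad\Theta\cong M(-\omega)[1].
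\end{equation}
Serre duality also gives $DE\cong H^0M(2\omega)$. By (\ref{theta}),
$$DH^1(C,E)\cong H_1(C,DE)\cong\Hom_{\D(C^e)}(M(-\omega),H^0M(2\omega)).$$
Apply $\Hom(M(-\omega),-)$ to the truncation triangle of $M(2\omega)$. Since $M(-\omega)\in\D^{\leq1}$, we obtain an exact sequence
$$0\to DH^1(C,E)\to R_{3\omega}\to\Hom_{C^e}(H^1M(-\omega),H^1M(2\omega)).$$
The last map sends $s$ to the multiplication $\Ext^1(T,T(-\omega))\to\Ext^1(T,T(2\omega))$ by $s$. The Serre dual of this multiplication is, after a twist, the multiplication $\Hom(T,T(-\omega))\to\Hom(T,T(2\omega))$ by $s$. So the kernel is $V_T$.
\end{proof}

\begin{proposition}\label{dim}
The dimension of $V_T$ is the number $\epsilon$ of Theorem \ref{Cc}.
\end{proposition}

\begin{proof}
A non-zero element of $R$ acts injectively on vector bundles. So $V_T=0$ if $\Hom(T_+,\tau^{-1}T_+)\neq0$. This does not happen for $t\geq4$. Indeed, $2\omega=\sum(p_i-2)x_i+(t-4)c$ then has a non-zero section, which embeds $\tau^{-1}T_+$ in $\tau T_+$, while $\Hom(T_+,\tau T_+)\cong D\Ext^1(T_+,T_+)=0$.

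Assume from now on that $\Hom(T_+,\tau^{-1}T_+)=0$, so that $\Hom(T,\tau^{-1}T)=\Hom(T,\tau^{-1}T_0)$. Let $t'$ be the number of weights $\geq3$. Then
\begin{equation}\label{3w}
3\omega=\sum_{p_i\geq3}(p_i-3)x_i+\sum_{p_i=2}x_i+(t+t'-6)c.
\end{equation}
Let $0\neq s\in R_{3\omega}$, and let $g$ be the corresponding binary form of degree $t+t'-6$. Fix $i$, write $p=p_i$, and let $m$ be the order of $X_i$ in $s$. An indecomposable sheaf at $\lambda_i$ is annihilated by $s$ exactly when its length is at most $m$.

If $p=2$, or $\ell_i\leq p-3$, or $g(\lambda_i)=0$, then $m\geq\ell_i$. In these cases $s$ annihilates the part of $\tau^{-1}T_0$ at $\lambda_i$.

In the remaining case we have $p\geq3$, $\ell_i\geq p-2$ and $m=p-3$. We claim that $s\notin V_T$. Let $U$ be an indecomposable summand of $T_0$ at $\lambda_i$ of length $\ell_i$. It suffices to find a map $T\to\tau^{-1}U$ whose image has length at least $p-2$. If $\ell_i=p-1$, we use $X_i:U\to\tau^{-1}U$. If $\ell_i=p-2$, we show that $\Ext^1(T,\tau^{-1}U)=0$. Then the uniserial sheaf $\tau^{-1}U$ lies in $\Fac T$, so it is a quotient of $T$.

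Let $S$ be the socle of $U$. Write $[a,b]$ for the indecomposable sheaf with composition factors $\tau^{-a}S,\dots,\tau^{-b}S$, from socle to top. Thus $U=[0,p-3]$. Suppose that $\Ext^1(T,\tau^{-1}U)\cong D\Hom([2,p-1],T)$ is non-zero. Then $T$ has a summand $U'=[a,b]$ with $2\leq a\leq p-1\leq b$. If $a\leq p-2$, there is a non-zero map from $\tau^{-1}U=[1,p-2]$ to $U'$, so $\Ext^1(U',U)\neq0$. If $a=p-1$, then $\tau^{-1}U'$ has socle $S$ and length at most $\ell_i$, so it embeds in $U$, and $\Ext^1(U,U')\neq0$. Both contradict $\Ext^1(T,T)=0$, and the claim follows.

Hence $V_T$ is the space of binary forms of degree $t+t'-6$ vanishing at the $t'-u$ points $\lambda_i$ with $p_i\geq3$ and $\ell_i\geq p_i-2$. Its dimension is $\max(0,t+u-5)$.
\end{proof}

To produce tilting sheaves we use perpendicular categories \cite[Section 9]{GL2}. Let $\mathcal S$ be a set of simple sheaves at the weighted points, which omits $p_i'\geq1$ of the $p_i$ simple sheaves at $\lambda_i$. Let $\mathcal S^\perp$ consist of the sheaves $X$ with $\Hom(\mathcal S,X)=0=\Ext^1(\mathcal S,X)$. It is an exact abelian subcategory, equivalent to $\coh\X'$, where $\X'$ has weights $p_i'$. The equivalence preserves ranks and vector bundles.

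The extension closure of $\mathcal S$ is the module category of a product of path algebras of type $\mathbb A$. Let $T_0$ be its minimal projective generator, and let $T_+$ be a tilting bundle of $\mathcal S^\perp$. Then $T_+\oplus T_0$ has no self-extensions and generates the derived category, so it is a tilting sheaf on $\X$. For it, $\ell_i$ is the length of the longest run of $\tau$-consecutive members of $\mathcal S$ at $\lambda_i$.

\begin{lemma}\label{exist}
If $t=3$, $p_1\geq4$ and $p_2,p_3\geq3$, then some tilting sheaf has $\epsilon=1$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ omit two non-consecutive simple sheaves at $\lambda_1$, and three simple sheaves at each of $\lambda_2$ and $\lambda_3$. The construction above then gives $u=3$. A simple sheaf $S$ lies in $\mathcal S^\perp$ only if both $S$ and $\tau^{-1}S$ are omitted, so no simple sheaf at $\lambda_1$ does.

The line $\X'$ has the domestic type $(2,3,3)$. We normalise its slope $\mu$ so that simple sheaves at unweighted points have degree one. Its dualising element then has degree $-1/6$. All indecomposable bundles on $\X'$ are semistable \cite{GL1}, and the sum of those with slope in $[0,1/6)$ is a tilting bundle \cite{LR}. We take this sum as $T_+$. It remains to show that $\Hom(T_+,\tau^{-1}T_+)=0$ on $\X$.

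Otherwise there are indecomposable summands $F,F'$ of $T_+$ and a non-zero map $f:F(c)\to F'(x_1+x_2+x_3)$. The target contains $F'$, with a semisimple quotient concentrated at the weighted points. The bundle $F(c)$ lies in $\mathcal S^\perp$, since the twist by $c$ fixes all simple sheaves. It is an extension of $F$ by $\operatorname{rk}F$ simple sheaves at an unweighted point, so its slope on $\X'$ is $\mu(F)+1$.

The sheaf $F''=F'+\operatorname{Im}f$ is torsion-free and is a quotient of $F'\oplus F(c)$. As $\coh\X$ is hereditary, $F''$ lies in $\mathcal S^\perp$. So does the semisimple sheaf $F''/F'$, which is therefore concentrated at $\lambda_2$ and $\lambda_3$. On $\X'$, it is annihilated by the product of the coordinates at these two points. Hence $F''$ embeds in the twist $F'(x_2'+x_3')$, taken on $\X'$, which has slope $\mu(F')+2/3$. Semistability gives $\mu(F)+1\leq\mu(F')+2/3$. This is impossible, as both slopes lie in $[0,1/6)$.
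\end{proof}

\noindent{\bf Proof of Theorem \ref{Cc}.} The formula follows from (\ref{can}) and Propositions \ref{cubic} and \ref{dim}. Since $\HH^1(C)=0$, the sequence (\ref{AR}) exists if and only if $V_T=0$.

By (\ref{3w}), $R_{3\omega}=0$ exactly when $t+t'\leq5$, that is, for the types $(2,q,r)$, $(2,2,2,r)$ and $(2,2,2,2,2)$. In type $(3,3,3)$ we have $3\omega=0$ and $R_{3\omega}=k$. If $V_T\neq0$, then $\Hom(T,\tau^{-1}T)=0$, and also
$$D\Ext^1(T,\tau^{-1}T)\cong\Hom(T,\tau^2T)\cong\Hom(T,\tau^{-1}T)=0.$$
As $T$ is tilting, this forces $\tau^{-1}T=0$, which is absurd. So $V_T=0$ in all the listed types.

Consider any other type. If $t\geq4$, every tilting bundle has $\epsilon=t+t'-5>0$. If $t=3$, then Lemma \ref{exist} applies after reordering the weights. \hfill$\square$

\subsection{Example}
Let $t\geq4$.

(a) If $T$ is a bundle, then $\Hom(T,\tau^{-1}T)=0$, so $E\cong\Theta$ and $\End_{C^e}E\cong Z(C)=k$. Thus $\dim\HH^1(B)=1+\max(0,t+t'-5)$ for every tilting bundle. For a canonical algebra of type $(2,2,3,3)$, we get $\HH^1(C)=0$ and $n=1$, but $\HH^1(B)\cong k^2$.

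(b) Let $\mathcal S$ contain all but one of the simple sheaves at some of the weighted points, and none at the others. Then $u$ takes any prescribed value between $0$ and $t'$. So $\epsilon$ takes every value between $\max(0,t-5)$ and $\max(0,t+t'-5)$ within a single cluster category.

\end{document}
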